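\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
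\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Instantons on noncommutative tori]{Moduli spaces of sigma-model instantons on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the moduli spaces of sigma-model instantons, i.e., self-dual smooth projections, on irrational noncommutative \(2\)-tori. For every irrational \(\theta\) and every charge \(q\geq1\), the space of instantons is homeomorphic to a moduli space of stable parabolic bundles on an elliptic curve. This is a connected smooth projective variety of dimension \(q\), whose Betti numbers we compute by wall-crossing in \(\theta\). We thereby settle the conjecture of D\k{a}browski--Krajewski--Landi that the moduli space is the product of a complex torus with \(\CP^{q-1}\): it is true for \(q=1\) and false, even up to homotopy, for every \(q\geq2\). The moduli space is a \(\CP^{q-1}\)-bundle over a torus exactly when a Farey neighbour of \(\theta\) of order \(q\) has denominator \(q\). We also decide when every instanton of a given primitive class is Gaussian.
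\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One attraction of field theory on noncommutative (NC) spaces is that moduli spaces of solitons can be better behaved than their classical counterparts. The standard example is Nekrasov--Schwarz's resolution of small-instanton singularities on NC \(\bR^4\)~\cite{NS}. In two dimensions, the basic model is due to D\k{a}browski--Krajewski--Landi~\cite{DKL00,DKL03}. Its fields are the projections in the smooth NC \(2\)-torus with irrational parameter \(\theta\), its action is bounded below by the absolute value of the Chern number, and its \emph{instantons} are the projections of positive charge attaining this bound. The model has since been studied in connection with matrix quantum mechanics~\cite{LLS}, NC harmonic maps~\cite{MR}, and Gabor analysis~\cite{DLL,DJLL,Lee}.

The space of its instantons has remained undetermined. In 2003, D\k{a}browski--Krajewski--Landi constructed instantons of charge \(q\) from Gaussian vectors in Heisenberg modules, and they conjectured that the moduli space is the product of an ordinary complex torus with \(\CP^{q-1}\)~\cite{DKL03}. D\k{a}browski--Landi--Luef~\cite{DLL} treated charge one by means of Gabor frames. D\k{a}browski--Jakobsen--Landi--Luef~\cite{DJLL} extended this approach to higher charge and left open whether there are minimisers other than Gaussians. Our aim is to find all instantons, for all \(\theta\) and \(q\), together with the topology of the space they form.

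The closest earlier work is that of Polishchuk--Schwarz~\cite{PS} and Polishchuk~\cite{Po04}, which identifies the category of holomorphic bundles on an NC torus with a tilted heart in the derived category of an elliptic curve; see also~\cite{Po07} on holomorphic ideals. Instantons are the subobjects of the trivial bundle, so this equivalence predicts our correspondence at the level of sets, and our transform is a form of their Fourier--Mukai functor. Since the conjecture requires control in families, we give a direct analytic proof that does not use the equivalence.

On the algebraic side, we use wall-crossing in the manner of Thaddeus~\cite{Th} and Boden--Hu~\cite{BH}, carried out by the counting method of Reineke~\cite{Re} and Joyce~\cite{Jo}. Related spaces of pairs on elliptic curves appear in~\cite{Po98}, and Holla~\cite{Ho} gives general formulae for Betti numbers of parabolic moduli spaces. The Farey dichotomy that we find also occurs in Feh\'er--Kluck's work on compactified Ruijsenaars--Schneider systems~\cite{FK}.

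\subsection*{Overview of results}

In \S\ref{sec:2}, we recall the model and collect the \(L^2\) estimates that we need. We then introduce \emph{\(\theta\)-stable pairs} on the elliptic curve \(X=\bC/\Lambda\) that encodes the complex structure of the NC torus. Such a pair is a vector bundle with all Harder--Narasimhan slopes above \(\theta\), together with an elementary modification at the origin with all slopes below \(\theta\).

Next, in \S\ref{sec:3}, we attach an instanton to each \(\theta\)-stable pair by sampling holomorphic \(L^2\)-sections on \(\Lambda\). Theorem~\ref{thm:main} states that this is a homeomorphism from the moduli space of \(\theta\)-stable pairs of rank \(q\) onto the space \(\cM_q(\theta)\) of all instantons of charge \(q\). In particular, \(\cM_q(\theta)\) is a compact manifold, so that instantons cannot shrink to zero size.

Finally, in \S\ref{sec:4}, we give a recursion for all Betti numbers of \(\cM_q(\theta)\) (Theorem~\ref{thm:betti}) and settle the conjecture (Theorem~\ref{thm:dkl}). We find that \(\cM_1(\theta)\cong X\), while \(\cM_q(\theta)\) is never homotopy equivalent to \(X\times\CP^{q-1}\) for \(q\geq2\). It is a non-trivial \(\CP^{q-1}\)-bundle over \(X\) if a Farey neighbour of \(\theta\) of order \(q\) has denominator \(q\), and otherwise its second Betti number is \(3\). The conjecture also fails for \(q\geq2\) if one counts only Gaussian instantons (Corollary~\ref{cor:gauss}).

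Two examples recur throughout:
\begin{enumerate}[leftmargin=*]
\item Gaussian instantons, in Examples \ref{ex:g1} and \ref{ex:g2};
\item charge four with \(\frac13<\theta<\frac12\), in Examples \ref{ex:f1} and \ref{ex:f2}.
\end{enumerate}

\section{Instantons, twisted bundles, and stable pairs}\label{sec:2}

This section introduces the two sides of our correspondence and the analysis that connects them. Throughout, \(\theta\) is irrational, \(\Lambda\subset\bC\) is a lattice with a basis \(\omega_1,\omega_2\) satisfying \(\im(\bar\omega_1\omega_2)=1\), and \(X\coloneqq\bC/\Lambda\). Inner products are linear in the first variable.

\subsection{Instantons on an NC torus}

The \emph{smooth NC torus} \(\cA\) is the Fr\'echet \(\ast\)-algebra of series \(f=\sum_{\lambda\in\Lambda}f(\lambda)U_\lambda\) with rapidly decreasing coefficients, where
\[
U_\lambda U_\mu=e^{\pi\iu\theta\im(\bar\lambda\mu)}U_{\lambda+\mu},\qquad U_\lambda^\ast=U_{-\lambda}.
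\]
Its trace is \(\tr f\coloneqq f(0)\). It acts by left multiplication on \(H\coloneqq\ell^2(\Lambda)\) and on the Sobolev space \(H^1\coloneqq\{f\in H\mid\sum|\lambda f(\lambda)|^2<\infty\}\). It is closed under the holomorphic functional calculus of operators on \(H\), and inversion is continuous in its Fr\'echet topology~\cite{Co}. The unitaries \(R_\mu f\coloneqq fU_\mu\) satisfy
\begin{equation}\label{eq:R}
(R_\mu f)(\lambda)=e^{\pi\iu\theta\im(\bar\lambda\mu)}f(\lambda-\mu),\qquad R_\lambda R_\mu=e^{-\pi\iu\theta\im(\bar\lambda\mu)}R_{\lambda+\mu}.
\end{equation}

Let \(\delta_1,\delta_2\) be the derivations with \(\delta_j(U_{\omega_k})=2\pi\iu\,\delta_{jk}U_{\omega_k}\), and set
\[
Z\coloneqq\frac{\omega_1\delta_1+\omega_2\delta_2}{2\pi\iu},\qquad\text{so that}\qquad (Zf)(\lambda)=\lambda f(\lambda).
\]
As \(\Lambda\) varies, \(Z\) runs through the Cauchy--Riemann operators of the constant complex structures on \(\cA\), up to scale and orientation. The \emph{action} and \emph{charge} of a projection \(p\in\cA\) are
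\[
S(p)\coloneqq\pi\|Zp\|_H^2,\qquad c(p)\coloneqq\frac1{2\pi\iu}\tr\bigl(p[\delta_1p,\delta_2p]\bigr)\in\bZ.
\]
By the Leibniz rule, \(Z(p)\) is the orthogonal sum of \(pZ(p)\) and \(Z(p)p=(1-p)Z(p)\). Moreover, \(\|pZ(p)\|_H^2-\|Z(p)p\|_H^2=\tr(p[Zp,(Zp)^\ast])=c(p)/\pi\). Therefore
\begin{equation}\label{eq:bps}
S(p)=c(p)+2\pi\|Z(p)p\|_H^2=-c(p)+2\pi\|pZ(p)\|_H^2.
\end{equation}

\begin{definition}[D\k{a}browski--Krajewski--Landi~\cite{DKL00,DKL03}]
An \emph{instanton} of charge \(q\geq1\) is a projection \(p\in\cA\) with \(c(p)=q\) and \(Z(p)p=0\). We write \(\cM_q(\theta)\subset\cA\) for the space of such projections.
\end{definition}

The equation \(Z(p)p=0\) says that \(Z(p\cA)\subseteq p\cA\). Projections of charge \(-q\) and action \(q\) are exactly the complements \(1-p\) of instantons of charge \(q\), so that negative charges need no separate treatment. We use the following index theorem.

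\begin{theorem}[Connes~\cite{Co}; see also~\cite{PS}]\label{thm:index}
For every projection \(p\in\cA\), the operator \(pZ:pH^1\to pH\) is Fredholm, and its index has absolute value \(|c(p)|\).
\end{theorem}

\subsection{Twisted bundles on the complex plane}

Given \(t\in\bR\), a \emph{\(t\)-twisted bundle} is a holomorphic vector bundle on \(\bC\) with holomorphic lifts \(T_\mu\) of the translations by \(\mu\in\Lambda\), such that \(T_\lambda T_\mu=e^{\pi\iu t\im(\bar\lambda\mu)}T_{\lambda+\mu}\). The basic example is the trivial line bundle \(L_t\), with the action on sections
\[
(T_\mu s)(z)\coloneqq e^{\pi t(\bar\mu z-|\mu|^2/2)}s(z-\mu)
\]
and the invariant metric \(|s(z)|^2e^{-\pi t|z|^2}\). For a holomorphic vector bundle \(E\) on \(X\), let \(\tilde E\) be the tensor product of its pullback to \(\bC\) with \(L_{-\theta}\). Then \(E\mapsto\tilde E\) is an equivalence onto the category of \((-\theta)\)-twisted bundles; for the inverse, tensor with \(L_\theta\) and descend. Hermitian metrics on \(E\) correspond to invariant metrics on \(\tilde E\).

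Call a section \(s\) of \(\tilde E\) \emph{rapidly decreasing} if \(z^ks\in L^2\) for all \(k\geq0\). Let \(\cF(E)\) be the space of holomorphic \(L^2\)-sections of \(\tilde E\), and let \(\cF^\infty(E)\) be its subspace of rapidly decreasing sections. Neither depends on the metric. By the mean value inequality and periodicity, a holomorphic section lies in \(\cF^\infty(E)\) if and only if \(|z|^k|s(z)|\) is bounded for all \(k\).

Let \(\nabla\) be the Chern connection of \(\tilde E\), let \(D\coloneqq\nabla_{\bar z}\), and let \(\Theta\coloneqq[\nabla_z,\nabla_{\bar z}]\), which is bounded. On \(L_t\), for instance, \(\Theta=\pi t\). Let \(W^1\coloneqq\{s\in L^2\mid\nabla s\in L^2\}\), with dual \(W^{-1}\). Integration by parts gives the Bochner--Kodaira identity
\begin{equation}\label{eq:bk}
\forall s\in W^1,\qquad\|D^\ast s\|^2-\|Ds\|^2=\langle\Theta s,s\rangle,
\end{equation}
and the usual cut-off argument shows that \(W^1=\{s\in L^2\mid Ds\in L^2\}\).

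We write \(\mu(E)\coloneqq\deg E/\rk E\) for the slope and \(\mu_{\min}(E)\), \(\mu_{\max}(E)\) for the extreme Harder--Narasimhan slopes. The next lemma is standard.

\begin{lemma}\label{lem:metric}
If \(\mu_{\min}(E)>\theta\), then \(E\) has a metric with \(\Theta\geq\varepsilon\) for some \(\varepsilon>0\). If \(\mu_{\max}(E)<\theta\), then \(E\) has a metric with \(\Theta\leq-\varepsilon\) for some \(\varepsilon>0\); in this case, \(\|Ds\|^2\geq\varepsilon\|s\|^2\) on \(W^1\), and so \(\cF(E)=0\).
\end{lemma}

\begin{proof}
If \(E\) is stable, the Narasimhan--Seshadri theorem~\cite{Do} gives a metric with \(\Theta=\pi(\mu(E)-\theta)\). In general, filter \(E\) by subbundles whose successive quotients are stable with slopes in \([\mu_{\min}(E),\mu_{\max}(E)]\), and split this filtration smoothly. Rescaling the summands by successive powers of a small constant makes the off-diagonal part of the \(\bar\partial\)-operator arbitrarily small in \(C^1\). The curvature is then arbitrarily close to that of the graded bundle. The last claim follows from \eqref{eq:bk}.
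\end{proof}

\begin{proposition}\label{prop:bergman}
Suppose that \(\mu_{\min}(E)>\theta\), and fix a metric as in Lemma~\ref{lem:metric}. For a smooth endomorphism \(a\) of \(E\), let \(\Pi_a\) be the orthogonal projection onto the \(L^2\)-kernel of \(D+a\).
\begin{enumerate}[leftmargin=*]
\item The map \(a\mapsto\Pi_a\) is norm-continuous for small \(\|a\|_\infty\).
\item Let \(\kappa\in L^2\) have compact support. Then \(\Pi_0\kappa\in\cF^\infty(E)\), and \(\langle\Pi_a\kappa,T_\lambda\kappa\rangle\) is rapidly decreasing in \(\lambda\), uniformly for small \(\|a\|_\infty\).
\item For each \(w\in\bC\), evaluation \(\cF^\infty(E)\to\tilde E_w\) is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Set \(D_a\coloneqq D+a\). By \eqref{eq:bk} and the Lax--Milgram lemma, \(D_aD_a^\ast:W^1\to W^{-1}\) is invertible for \(a=0\), hence for small \(\|a\|_\infty\). The operators
\[
G_a\coloneqq D_a^\ast(D_aD_a^\ast)^{-1}:W^{-1}\to L^2,\qquad \Pi_a=1-G_aD_a
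\]
therefore depend real-analytically on \(a\) in norm, and \(D_aG_a=1\). This proves (1).

For \(\xi\in\bC\), let \(M_\xi\) be multiplication by \(e^{\iu\operatorname{Re}(\bar\xi z)}\). A section \(s\) is rapidly decreasing if and only if \(\xi\mapsto M_\xi s\) is smooth in \(L^2\) near \(0\). Conjugation by \(M_\xi\) replaces \(a\) by \(a-\iu\xi/2\) in \(D_a\), \(G_a\), and \(\Pi_a\). Hence \(G_0\) and \(\Pi_0\) preserve rapid decrease. Furthermore,
\[
e^{\iu\operatorname{Re}(\bar\xi\lambda)}\langle\Pi_a\kappa,T_\lambda\kappa\rangle=\langle\Pi_{a-\iu\xi/2}M_\xi\kappa,T_\lambda M_\xi\kappa\rangle.
\]
Each \(\xi\)-derivative of the right-hand side at \(0\) is bounded uniformly in \(\lambda\) and small \(a\). This proves (2).

For (3), let \(\sigma\) be a compactly supported smooth section that is holomorphic near \(w\) and has a prescribed value there. Then \(u\coloneqq G_0((z-w)^{-1}D\sigma)\) is rapidly decreasing and holomorphic near \(w\). Thus \(\sigma-(z-w)u\) lies in \(\cF^\infty(E)\) and takes the value \(\sigma(w)\) at \(w\).
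\end{proof}

\subsection{Stable pairs on an elliptic curve}

We now turn to the algebraic side.

\begin{definition}
A \emph{pair} \((E,\ell)\) is a holomorphic vector bundle \(E\) on \(X\) with a non-zero linear functional \(\ell\) on the fibre \(E_0\). Its \emph{kernel} is the locally free sheaf \(K\) in the exact sequence \(0\to K\to E\xrightarrow{\ell}\bC_0\to0\). The pair is \emph{\(\theta\)-stable} if
\[
\mu_{\max}(K)<\theta<\mu_{\min}(E).
\]
Isomorphisms of pairs are required to preserve the functionals.
\end{definition}

A \(\theta\)-stable pair of rank \(q\) necessarily has degree \(d=\lceil q\theta\rceil\). Stability in rank \(q\) depends only on the position of \(\theta\) relative to the fractions of denominator at most \(q\).

\begin{proposition}[cf.\ Mehta--Seshadri~\cite{MS}]\label{prop:moduli}
The \(\theta\)-stable pairs of rank \(q\) have a fine moduli space \(\cN_q(\theta)\), which is smooth and projective of pure dimension \(q\). Moreover, \(\cN_q(\theta)\cong\cN_q(-\theta)\).
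\end{proposition}

\begin{proof}
Set \(\alpha\coloneqq d-q\theta\in(0,1)\), and give the flag \(E_0\supset\ker\ell\) the parabolic weights \(0<\alpha\). For a subbundle \(F\), let \(\epsilon(F)\in\{0,1\}\) be the rank of \(\ell|_{F_0}\). Parabolic stability then reads
\begin{equation}\label{eq:par}
\deg F-\alpha\,\epsilon(F)<\theta\rk F\qquad(0\neq F\neq E).
\end{equation}
When \(\epsilon(F)=0\), so that \(F\subseteq K\), this says that \(\mu(F)<\theta\). When \(\epsilon(F)=1\), it says that \(\mu(E/F)>\theta\). Thus \(\theta\)-stability implies \eqref{eq:par}. Conversely, \eqref{eq:par} gives both \(\deg F-\alpha<\theta\rk F\) and \(\deg(F\cap K)=\deg F-\epsilon(F)<\theta\rk F\). Every subbundle of \(K\) has the form \(F\cap K\), so these inequalities and \(d-1<q\theta<d\) give \(\theta\)-stability.

Equality in \eqref{eq:par} would force \(\theta\) to be a fraction of denominator less than \(q\). We may therefore perturb \(\alpha\) to a rational weight without changing stability, and semistability coincides with stability. Hence the stable parabolic bundles have a projective coarse moduli space; see~\cite{MS}, and~\cite{MY,Yo} for arbitrary genus. Their only automorphisms are scalars, which act simply transitively on the functionals with a given kernel. This coarse space is therefore the moduli stack of \(\theta\)-stable pairs. That stack is open in a rank \(q\) vector bundle over the stack of bundles on \(X\), which is smooth of dimension \(0\).

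Finally, dualising gives \(0\to E^\vee\to K^\vee\to\bC_0\to0\), which is \((-\theta)\)-stable.
\end{proof}

\begin{example}\label{ex:g1}
Suppose that \(\gcd(d,q)=1\). By Atiyah~\cite{At}, the stable bundles of rank \(q\) and degree \(d\) are parametrised by a curve \(Y\cong X\). Let \(\cU\) be a universal bundle on \(X\times Y\) and \(\cU_0\) its restriction to \(\{0\}\times Y\). The pairs with \(E\) stable form the bundle \(\mathbb P_{q,d}\to Y\) of hyperplanes in \(\cU_0\).

If no fraction of denominator at most \(q\) lies in \((\theta,d/q)\), then \(\mu_{\min}(E)>\theta\) holds exactly when \(E\) is stable, and \(\mu_{\max}(K)<\theta\) follows automatically. In this case, \(\cN_q(\theta)=\mathbb P_{q,d}\). In particular, \(\cN_1(\theta)\cong X\).
\end{example}

\begin{example}\label{ex:f1}
Let \(q=4\) and \(\frac13<\theta<\frac12\). A pair is \(\theta\)-stable if and only if \(E\) is semistable of degree \(2\) and \(\ell\) is non-zero on every subbundle of slope \(\frac12\).
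\end{example}

\section{Reconstruction of instantons from stable pairs}\label{sec:3}

We now identify \(\cN_q(\theta)\) with \(\cM_q(\theta)\). In one direction, we sample holomorphic sections on the lattice. In the other, we take the cokernels of \(Z-w\) on the range of a projection.

\subsection{The instanton of a stable pair}

Given a pair \((E,\ell)\) and a section \(s\) of \(\tilde E\), define a function on \(\Lambda\) by
\[
(\ev s)(\lambda)\coloneqq\ell\bigl((T_{-\lambda}s)(0)\bigr).
\]
Comparing the cocycle of the \(T_\mu\) with \eqref{eq:R} shows that
\begin{equation}\label{eq:intertwine}
\ev(T_\mu s)=R_\mu\ev(s),\qquad\ev(zs)=Z\ev(s).
\end{equation}

\begin{propdef}\label{pd:phi}
Let \((E,\ell)\) be a \(\theta\)-stable pair of rank \(q\). There is a unique instanton \(p\eqqcolon\Phi(E,\ell)\) such that \(\ev:\cF(E)\to pH\) is a topological isomorphism. It has charge \(q\), and for all \(w\in\bC\),
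\begin{equation}\label{eq:fibres}
\ev\cF^\infty(E)=p\cA,\qquad \ev\{s\in\cF(E)\mid s(w)=0\}=(Z-w)pH^1.
\end{equation}
\end{propdef}

\begin{proof}
Give \(E\) and \(K\) the metrics of Lemma~\ref{lem:metric}. Let \(\Delta\) be a disc about \(0\) whose \(\Lambda\)-translates are disjoint. By the Riesz theorem, there is \(\kappa\in L^2\), supported in \(\overline\Delta\), with \(\ell(s(0))=\langle s,\kappa\rangle\) whenever \(s\in L^2\) is holomorphic on \(\Delta\). Then \((\ev s)(\lambda)=\langle s,T_\lambda\kappa\rangle\), so that \(\ev:\cF(E)\to H\) is bounded.

First, we show that \(\ev\) is bounded below. Fix a smooth section \(\sigma\) of \(\tilde E\), supported in \(\Delta\) and holomorphic near \(0\), with \(\ell(\sigma(0))=1\). Given \(s\in\cF(E)\), set
\[
f\coloneqq\ev s,\qquad s'\coloneqq s-\sum\nolimits_\lambda f(\lambda)T_\lambda\sigma.
\]
Since \(s'\) is holomorphic near \(\Lambda\) and \(\ev s'=0\), it is a smooth section of \(\tilde K\). It is square-integrable as such: the metrics of \(\tilde E\) and \(\tilde K\) are equivalent outside small discs about \(\Lambda\), and its norm on each such disc is controlled by its norm on a surrounding annulus. Also, \(Ds'=-\sum f(\lambda)T_\lambda D\sigma\) is supported away from \(\Lambda\) and has norm at most \(C\|f\|\). Lemma~\ref{lem:metric} for \(K\) now gives
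\[
\|s'\|_{\tilde E}\leq C\|s'\|_{\tilde K}\leq C'\|f\|,
\]
so that \(\|s\|\leq C''\|f\|\).

Next, we show that the range projection is smooth. The operator \(\ev\circ\ev^\ast\) commutes with every \(R_\mu\) and maps \(1\) to
\begin{equation}\label{eq:gram}
g\coloneqq\ev(\Pi_0\kappa),\qquad g(\lambda)=\langle\Pi_0\kappa,T_\lambda\kappa\rangle.
\end{equation}
By Proposition~\ref{prop:bergman}, \(g\in\cA\), and hence \(\ev\circ\ev^\ast\) is left multiplication by \(g\). Its non-zero spectrum is bounded away from \(0\). By the holomorphic functional calculus, its range projection \(p\) lies in \(\cA\) and satisfies \(p\cA=g\cA\) and \(pH=\ev\cF(E)\).

By \eqref{eq:intertwine}, \(\ev\cF^\infty(E)\subseteq\cA\cap pH=p\cA\). Conversely, if \(f\in\cA\), then \(gf\) is the image of \(\sum f(\mu)T_\mu\Pi_0\kappa\in\cF^\infty(E)\). This proves the first equality in \eqref{eq:fibres}. Since \(\cF^\infty(E)\) is closed under multiplication by \(z\), it follows that \(Z(p\cA)\subseteq p\cA\), i.e., \(Z(p)p=0\).

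Finally, we claim that \(s\in\cF(E)\) satisfies \(\ev s\in pH^1\) if and only if \(zs\in\cF(E)\). Sufficiency follows from \eqref{eq:intertwine}. For necessity, approximate \(\ev s\) in \(H^1\) by \(\ev s_n\) with \(s_n\in\cF^\infty(E)\). Then \(s_n\to s\), and \((zs_n)\) converges in \(\cF(E)\), necessarily to \(zs\). Division by \(z-w\) now yields the second equality in \eqref{eq:fibres}. Thus \(Z:pH^1\to pH\) is injective, and its cokernel is \(\tilde E_0\) by Proposition~\ref{prop:bergman}(3). By Theorem~\ref{thm:index}, \(|c(p)|=q\), and \(c(p)\geq0\) by \eqref{eq:bps}.
\end{proof}

\begin{example}\label{ex:g2}
In the setting of Example~\ref{ex:g1}, let \(E\) be stable and set \(\beta\coloneqq d/q-\theta>0\). For the constant curvature metric, \(\tilde E\cong\bC^q\otimes L_\beta\), where \(\Lambda\) acts on \(\bC^q\) by a projective unitary representation. The Bargmann transform identifies \(\cF(E)\) with \(L^2(\bR\times\bZ/q\bZ)\), the completion of a Heisenberg module, and identifies \(\Pi_0\kappa\) with the tensor product of a Gaussian and a vector in \(\bC^q\). So \(\ev\) is the analysis operator of a Gaussian Gabor system, and \(\Phi\) recovers the construction of~\cite{DKL03,DJLL}. Accordingly, when \(\gcd(d,q)=1\), we call \(\Phi(E,\ell)\) \emph{Gaussian} if \(E\) is stable.
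\end{example}

\subsection{The stable pair of an instanton}

Our main structural result says that every instanton arises in this way.

\begin{theorem}\label{thm:main}
For every \(q\geq1\), the map \(\Phi:\cN_q(\theta)\to\cM_q(\theta)\) is a homeomorphism. In particular, \(\cM_q(\theta)\) is compact, and the smooth, norm, and \(L^2\) topologies agree on it.
\end{theorem}

The inverse combines the transform of Polishchuk--Schwarz~\cite{PS} with the Hermitian bundles of Cowen--Douglas~\cite{CD}.

\begin{lemma}\label{lem:psi}
Let \(p\in\cM_q(\theta)\). The spaces \(V_w\coloneqq pH/(Z-w)pH^1\) form a \((-\theta)\)-twisted bundle of rank \(q\), and each \(f\in pH\) defines a holomorphic section \(\hat f:w\mapsto[f]\in V_w\). There is a pair \(\Psi(p)\coloneqq(E,\ell)\) with \(\tilde E=V\) and \(\ev\hat f=f\) for all \(f\in pH\). It satisfies
\begin{equation}\label{eq:sandwich}
\{\hat f\mid f\in p\cA\}\subseteq\cF^\infty(E)\subseteq\{\hat f\mid f\in pH\}.
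\end{equation}
\end{lemma}

\begin{proof}
Since \(Z(p)=pZ(p)\), the operator \(Z-w\) maps \(pH^1\) into \(pH\). It is injective, for otherwise \(w\in\Lambda\) and \(pU_w=U_w\), so that \(p=1\). Since \(H^1\to H\) is compact, Theorem~\ref{thm:index} shows that it is Fredholm with cokernel of dimension \(q\) for every \(w\). The cokernels of a holomorphic family of injective Fredholm operators form a holomorphic vector bundle, of which the \(\hat f\) are holomorphic sections. We give \(V\) the quotient metric.

Since \((Z-w-\mu)R_\mu=R_\mu(Z-w)\), the operator \(R_\mu\) induces unitaries \(T_\mu:V_w\to V_{w+\mu}\). By \eqref{eq:R}, \(V\) is \((-\theta)\)-twisted, so that \(V=\tilde E\) for a bundle \(E\) on \(X\). The functional \(\ell([f])\coloneqq f(0)\) is well defined on \(V_0\), and it is non-zero because \(\tr p>0\). Moreover, \((\ev\hat f)(\lambda)=(R_{-\lambda}f)(0)=f(\lambda)\).

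If \(f\in p\cA\), then \(w^k\hat f(w)=[Z^kf]\) has norm at most \(\|Z^kf\|_H\). This gives the first inclusion in \eqref{eq:sandwich}.

For the second, let \(s\in\cF^\infty(E)\). Let \(P_w\) be the orthogonal projection of \(pH\) onto the complement of \((Z-w)pH^1\), and let \(F(w)\) be the lift of \(s(w)\) to the range of \(P_w\). Both depend smoothly on \(w\). Locally, \(F\) differs from a holomorphic lift of \(s\) by \((Z-w)u(w)\), where \(u\) is smooth with values in \(pH^1\). Hence
\[
\partial_{\bar w}F(w)=(Z-w)\gamma(w)
\]
for a unique smooth \(\gamma:\bC\to pH^1\). Differentiating \(F=P_wF\) now gives
\[
(Z-w)\gamma(w)=(1-P_w)(\partial_{\bar w}P_w)F(w).
\]
Both \(\|\partial_{\bar w}P_w\|\) and the best constant in the estimate \(\|u\|_H\leq C\|(Z-w)u\|_H\) on \(pH^1\) are locally bounded and \(\Lambda\)-periodic in \(w\), hence bounded. Therefore
\[
\|F(w)\|_H=|s(w)|,\qquad\|\gamma(w)\|_{H^1}\leq C(1+|w|)\,|s(w)|,
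\]
and both decrease rapidly. For \(w_0\in\bC\), the Cauchy--Pompeiu formula gives
\[
F(w_0)=\frac1\pi\int_\bC\frac{(Z-w)\gamma(w)}{w_0-w}\,\mathrm d^2w=(Z-w_0)\frac1\pi\int_\bC\frac{\gamma(w)}{w_0-w}\,\mathrm d^2w+\frac1\pi\int_\bC\gamma(w)\,\mathrm d^2w,
\]
where the last two integrals converge in \(pH^1\). Thus \(s=\hat f\) for \(f\coloneqq\frac1\pi\int_\bC\gamma\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(p\in\cM_q(\theta)\) and \((E,\ell)\coloneqq\Psi(p)\). We first check that this pair is \(\theta\)-stable; note that no slope equals \(\theta\).

Suppose that \(\mu_{\min}(E)<\theta\). Then \(E\) has a stable quotient \(F\) of slope less than \(\theta\), and \(\cF(F)=0\) by Lemma~\ref{lem:metric}. However, since \(p\cA\) is dense in \(pH\), the first inclusion in \eqref{eq:sandwich} shows that \(\cF^\infty(E)\) spans each fibre of \(\tilde E\), and hence of \(\tilde F\). This is a contradiction.

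Suppose that \(\mu_{\max}(K)>\theta\). Then \(K\) has a stable subbundle of slope greater than \(\theta\). Proposition~\ref{prop:bergman}(3) for this subbundle gives a non-zero \(s\in\cF^\infty(E)\) with \(\ev s=0\). By \eqref{eq:sandwich}, \(s=\hat f\) with \(f=\ev s=0\), again a contradiction.

By \eqref{eq:sandwich}, \(p\cA\subseteq\ev\cF^\infty(E)\subseteq pH\). Taking closures and using \eqref{eq:fibres} shows that \(\Phi(\Psi(p))=p\). Conversely, if \(p=\Phi(E,\ell)\), then \eqref{eq:fibres} gives isomorphisms \(V_w\to\tilde E_w\), \([\ev s]\mapsto s(w)\). They carry a generating family of holomorphic sections to holomorphic sections, commute with the \(T_\mu\), and preserve \(\ell\). Hence \(\Psi(p)\cong(E,\ell)\), and \(\Phi\) is bijective.

It remains to show that \(\Phi\) is continuous, since \(\cN_q(\theta)\) is compact and the three topologies are Hausdorff. Restrict the universal pair to a small polydisc \(B\) with coordinate \(u\) about a point \((E,\ell)\) of \(\cN_q(\theta)\). Near \(\{0\}\times B\), choose a holomorphic frame in which the functional is the first coordinate. Then identify all bundles of the family smoothly with \(E\), so that the identification is the identity in this frame on a small disc \(\Delta\). The family becomes \((D+a_u,\ell)\), where \(a_u=0\) on \(\Delta\) and \(\|a_u\|_\infty\to0\) as \(u\to0\).

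We may therefore use one metric and one \(\kappa\) in \eqref{eq:gram} for all small \(u\), which gives \(g_u(\lambda)=\langle\Pi_{a_u}\kappa,T_\lambda\kappa\rangle\). By Proposition~\ref{prop:bergman}, \(g_u\to g_0\) in \(\cA\). The fixed bounded operator \(s\mapsto(\langle s,T_\lambda\kappa\rangle)_\lambda\) is bounded below on the range of \(\Pi_0\), hence uniformly so on the ranges of the nearby projections \(\Pi_{a_u}\). Thus the non-zero spectra of the \(g_u\) lie in one compact subinterval of \((0,\infty)\). Integrating the resolvents along a fixed contour shows that the range projections converge in \(\cA\).
\end{proof}

\section{Topology of the moduli spaces}\label{sec:4}

By Theorem~\ref{thm:main}, the conjecture is now a question about the varieties \(\cN_q(\theta)\), which we answer by varying \(\theta\). The \emph{Farey neighbours} of \(\theta\) of order \(q\) are the nearest fractions on its left and right with denominator at most \(q\). Let \(\nu_q(\theta)\) be the number of these two neighbours whose reduced denominator equals \(q\). Consecutive Farey fractions \(a/r<a'/r'\) satisfy \(a'r-ar'=1\), so that \(\nu_1(\theta)=2\) and \(\nu_q(\theta)\leq1\) for \(q\geq2\).

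\subsection{Betti numbers via wall-crossing}

Let \(P_q(\theta)\coloneqq\sum_ib_i(\cN_q(\theta))y^i\). For rational \(t\), we write \(\cN_q(t^\pm)\) and \(P_q(t^\pm)\) for the values at irrationals just above or below \(t\). Thus, \(t^-\)-stability means that \(\mu_{\max}(K)<t\leq\mu_{\min}(E)\), and \(t^+\)-stability means that \(\mu_{\max}(K)\leq t<\mu_{\min}(E)\). Set
\[
\zeta_k(x)\coloneqq\prod_{i=0}^{k-1}\frac{(1+y^{2i+1}x)^2}{(1-y^{2i}x)(1-y^{2i+2}x)}.
\]

\begin{theorem}\label{thm:betti}
Let \(t=a/r\) be in lowest terms, with \(r\geq1\). Then
\begin{equation}\label{eq:start}
1+\sum_{m\geq1}P_{mr}(t^-)x^m=\zeta_r(x).
\end{equation}
Moreover, for \(0<j<r\) and \(Q_j\coloneqq\{q\geq1\mid qa+j\equiv0\bmod r\}\),
\begin{equation}\label{eq:wall}
\zeta_j(x^r)\sum_{q\in Q_j}P_q(t^-)x^q=\zeta_{r-j}(x^r)\sum_{q\in Q_j}P_q(t^+)x^q.
\end{equation}
\end{theorem}

These identities determine every \(P_q(\theta)\) by induction on \(q\). One starts just below \(\lceil q\theta\rceil/q\) using \eqref{eq:start}, and then descends to \(\theta\), using \eqref{eq:wall} at each fraction of denominator less than \(q\) on the way.

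We work in the Grothendieck ring of finite-type complex stacks with affine stabilisers~\cite{Jo,Br}, where \(\bL\) denotes the class of the affine line. We need three standard facts about it.
\begin{enumerate}[leftmargin=*]
\item A morphism that is an equivalence on groupoids of \(\bC\)-points gives an equality of classes.
\item On a curve, the stack of extensions \(0\to F'\to F\to F''\to0\) over a family of \((F',F'')\) has \(\bL^{-\chi(F'',F')}\) times the class of its base~\cite[\S6]{Jo}. On \(X\), Riemann--Roch gives \(-\chi(F'',F')=\deg F''\rk F'-\rk F''\deg F'\).
\item The virtual Poincar\'e polynomial is a ring homomorphism to \(\mathbb Q(y)\). It sends \(\bL\) to \(y^2\) and a smooth projective variety to its Poincar\'e polynomial.
\end{enumerate}

\begin{lemma}\label{lem:B}
Let \(B_m\) be the virtual Poincar\'e polynomial of the stack of semistable bundles of rank \(mr\) and degree \(ma\), and let \(B(x)\coloneqq\sum_{m\geq0}B_mx^m\). Then \(B(y^{2k}x)=\zeta_k(x)B(x)\) for all \(k\geq1\).
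\end{lemma}

\begin{proof}
A Fourier--Mukai transform identifies this stack with that of torsion sheaves of length \(m\)~\cite[Ch.~14]{Po03}. Thus \(B(y^2x)\) counts torsion sheaves with a section. Such a sheaf is uniquely an extension of a torsion sheaf by the subsheaf generated by the section, which is the structure sheaf of an effective divisor. Since \(\chi\) vanishes on torsion sheaves, \(B(y^2x)/B(x)\) is the generating series of the symmetric powers of \(X\). This equals \(\zeta_1(x)\) by Macdonald's formula~\cite{Ma}. The general case follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
First, consider semistable bundles \(E\) of slope \(t\) with an arbitrary, possibly zero, functional \(\ell\) on \(E_0\). Their generating series is \(B(y^{2r}x)\). Let \(F\) be the largest subsheaf of \(K=\ker(E\to\bC_0)\) of slope \(t\), or \(0\) if there is none. Since semistable bundles of slope \(t\) form an abelian category, \(E/F\) is either zero or a \(t^-\)-stable pair of slope \(t\). Conversely, every extension of such a pair by a semistable \(F\) of slope \(t\) arises in this way. As \(\chi(E/F,F)=0\), we obtain
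\[
B(y^{2r}x)=B(x)\Bigl(1+\sum\nolimits_{m\geq1}P_{mr}(t^-)x^m\Bigr),
\]
which is \eqref{eq:start} by Lemma~\ref{lem:B}.

Now let \(0<j<r\). Let \(Y(x)\) be the generating series, graded by rank, of pairs with
\[
\mu_{\max}(K)\leq t\leq\mu_{\min}(E),\qquad r\deg E-a\rk E=j.
\]
We compute \(Y(x)\) in two ways.

For the first, define \(F\subseteq K\) as above; it is semistable of rank \(mr\) for some \(m\geq0\). We claim that \(E''\coloneqq E/F\) is locally free. If not, its torsion has length one, since \(K/F\) is torsion-free. Its torsion-free quotient then has \(r\deg-a\rk=j-r<0\), which contradicts \(\mu_{\min}(E)\geq t\). Hence \((E'',\ell)\) is a \(t^-\)-stable pair with the same \(j\). Conversely, any extension of such a pair by a semistable \(F\) of slope \(t\) is counted by \(Y\), and \(F\) is recovered from it as above. Since \(-\chi(E'',F)=mj\),
\[
Y(x)=B(y^{2j}x^r)\sum\nolimits_{q\in Q_j}P_q(t^-)x^q.
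\]

For the second, let \(E'\subseteq E\) be the part of the Harder--Narasimhan filtration with slopes greater than \(t\). It is non-zero because \(j>0\), and \(F\coloneqq E/E'\) is semistable of rank \(mr\) and degree \(ma\) for some \(m\geq0\). Since \(\mu_{\max}(K)\leq t\), the functional \(\ell\) is non-zero on \(E'\). Thus \((E',\ell)\) is a \(t^+\)-stable pair with the same \(j\), and its kernel \(K'\) fits into an exact sequence \(0\to K'\to K\to F\to0\). Conversely, any such extension determines a pair counted by \(Y\), by pushout along \(K'\to E'\). Since \(-\chi(F,K')=m(r-j)\),
\[
Y(x)=B(y^{2(r-j)}x^r)\sum\nolimits_{q\in Q_j}P_q(t^+)x^q.
\]
Dividing both expressions by \(B(x^r)\) and applying Lemma~\ref{lem:B} gives \eqref{eq:wall}.
\end{proof}

\begin{corollary}\label{cor:b2}
For all \(q\geq1\), the space \(\cM_q(\theta)\) has Betti numbers
\[
b_0=1,\qquad b_1=2,\qquad b_2=3-\nu_q(\theta).
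\]
In particular, it is non-empty and connected, and it is the set of minimisers of \(S\) among projections of charge \(q\).
\end{corollary}

\begin{proof}
Write \(\mathbf 1[\,\cdot\,]\) for the indicator of a condition. Modulo \(y^3\),
\[
\zeta_k(x)\equiv\zeta_1(x)\bigl(1+\mathbf 1[k\geq2]\,y^2x\bigr).
\]
Let \(d\coloneqq\lceil q\theta\rceil\), \(m\coloneqq\gcd(d,q)\), and \(r_0\coloneqq q/m\). By \eqref{eq:start},
\begin{equation}\label{eq:initial}
P_q\bigl((d/q)^-\bigr)\equiv1+2y+\bigl(3-\mathbf 1[m=1]-\mathbf 1[r_0=1]\bigr)y^2\pmod{y^3}.
\end{equation}
By \eqref{eq:wall}, nothing changes modulo \(y^2\) at any wall, so that \(b_0=1\) and \(b_1=2\) in every rank.

Just below \(d/q\), the right neighbour has denominator \(q\) if and only if \(m=1\). The left neighbour has denominator \(q\) if and only if it is \((d-1)/q\) in lowest terms. This forces \(1/q=1/(qr_0)\), i.e., \(r_0=1\), and it does occur when \(r_0=1\). So the formula for \(b_2\) holds just below \(d/q\) by \eqref{eq:initial}.

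Now let \(t=a/r\) be a reduced fraction in \(((d-1)/q,d/q)\) with \(r<q\), and set \(j\coloneqq rd-qa\), so that \(0<j<r\). Since \(b_0=1\) in rank \(q-r\), \eqref{eq:wall} gives
\[
b_2(\cN_q(t^+))-b_2(\cN_q(t^-))=\mathbf 1[r-j=1]-\mathbf 1[j=1].
\]
Here, \(j=1\) if and only if the successor of \(t\) in the Farey sequence of order \(q\) has denominator \(q\). Likewise, \(r-j=qa-r(d-1)\) equals \(1\) if and only if its predecessor has denominator \(q\). Hence \(b_2\) and \(3-\nu_q\) have the same jump at every wall. The statement about minimisers now follows from \eqref{eq:bps}.
\end{proof}

\begin{example}\label{ex:f2}
For Example~\ref{ex:f1}, the coefficient of \(x^2\) in \(\zeta_2(x)\) gives
\[
P_4(\theta)=(1+y)^2(1+2y^2+2y^3+2y^4+y^6),
\]
whereas \(X\times\CP^3\) has Poincar\'e polynomial \((1+y)^2(1+y^2+y^4+y^6)\).
\end{example}

\subsection{The conjecture of D\k{a}browski--Krajewski--Landi}

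We can now decide the conjecture, as well as its weaker form in which the product is replaced by a fibre bundle.

\begin{theorem}\label{thm:dkl}
Let \(\theta\) be irrational. Then \(\cM_1(\theta)\cong X\). For \(q\geq2\), the following hold.
\begin{enumerate}[leftmargin=*]
\item If \(\nu_q(\theta)=1\), then \(\cM_q(\theta)\) is the projectivisation of a vector bundle on \(X\) of rank \(q\) and degree prime to \(q\).
\item If \(\nu_q(\theta)=0\), then \(\cM_q(\theta)\) is not homotopy equivalent to any \(\CP^{q-1}\)-bundle over a \(2\)-torus.
\item In neither case is \(\cM_q(\theta)\) homotopy equivalent to \(X\times\CP^{q-1}\).
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may work with \(\cN_q(\theta)\). The case \(q=1\) is in Example~\ref{ex:g1}.

Suppose that \(\nu_q(\theta)=1\). Since \(\cN_q(\theta)\cong\cN_q(-\theta)\), we may assume that the right neighbour has denominator \(q\). Then \(\cN_q(\theta)=\mathbb P_{q,d}\) by Example~\ref{ex:g1}. The universal bundle \(\cU\) is the kernel of an equivalence of derived categories~\cite{Br98}, so that \(\cU_0\), being the image of a skyscraper sheaf, is simple. A simple bundle on an elliptic curve has coprime rank and degree~\cite{At}. This proves (1).

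By the Serre spectral sequence, any \(\CP^{q-1}\)-bundle over a \(2\)-torus has \(b_2\leq2\). Thus (2) follows from Corollary~\ref{cor:b2}.

It remains to show that \(\mathbb P_{q,d}\) is not homotopy equivalent to the product. The group \(H^2(\mathbb P_{q,d};\bZ)\) has a basis consisting of the class \(f\) of a fibre and the tautological class \(h\), where
\[
f^2=0,\qquad\int fh^{q-1}=1,\qquad\int h^q=\deg\cU_0.
\]
The class \(f\) is determined up to sign by the cohomology ring, as a generator of \(H^1\smile H^1\). In the product, it can be completed to a basis of \(H^2\) by a class whose \(q\)th power vanishes. In \(\mathbb P_{q,d}\), such a class would have the form \(\pm(h+kf)\) with \(k\in\bZ\), but
\[
\int(h+kf)^q=\deg\cU_0+qk\neq0
\]
because \(q\geq2\) is prime to \(\deg\cU_0\).
\end{proof}

\begin{remark}
For fixed \(\theta\), case (2) holds for a set of charges of density one. Indeed, if the neighbours of \(\theta\) have denominators \(r\leq r'\), then \(r'\) and \(r+r'\) are consecutive values of \(q\) with \(\nu_q(\theta)\neq0\). The gap \(r\) tends to infinity with the order, since \(\theta\) is irrational.
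\end{remark}

The conjecture could also be read as a statement about Gaussian instantons alone. Our last result covers this reading, and it answers the question of~\cite{DJLL} on non-Gaussian minimisers at the level of projections.

\begin{corollary}\label{cor:gauss}
Let \(d=\lceil q\theta\rceil\), and suppose that \(\gcd(d,q)=1\). The Gaussian instantons form a dense open subset \(\mathcal G\) of \(\cM_q(\theta)\). If \(d/q\) is a Farey neighbour of \(\theta\) of order \(q\), then \(\mathcal G=\cM_q(\theta)\); in particular, every instanton of charge one is Gaussian. Otherwise, \(\mathcal G\) is non-compact, and non-Gaussian instantons exist. Hence \(\mathcal G\) is homeomorphic to \(X\times\CP^{q-1}\) only for \(q=1\).
\end{corollary}

\begin{proof}
The stack of bundles of rank \(q\) and degree \(d\) is irreducible, and hence so is the stack of pairs. Both \(\mathbb P_{q,d}\) and \(\cN_q(\theta)\) are non-empty open substacks of the latter, so that their intersection \(\mathcal G\) is open and dense in each. If \(d/q\) is a neighbour of \(\theta\), they coincide by Example~\ref{ex:g1}.

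Otherwise, there is a reduced fraction \(a/r\in(\theta,d/q)\) with \(r<q\). Let \(F\) and \(E\) be stable of slopes \(a/r\) and \(d/q\). Since \(\chi(F,E)=rd-qa>0\), there is a non-zero map \(F\to E\), whose image has slope at least \(a/r\). Since \(r<q\), some non-zero \(\ell\) annihilates the image of \(F_0\) in \(E_0\). Then \(K\) contains a subsheaf of slope greater than \(\theta\), so that \((E,\ell)\notin\cN_q(\theta)\). Thus \(\mathcal G\) is a proper dense open subset of \(\mathbb P_{q,d}\). It is therefore non-compact, and it cannot equal the compact space \(\cM_q(\theta)\). The final claim follows from this and Theorem~\ref{thm:dkl}.
\end{proof}

\end{document}
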